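\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Sharp limits on deformed dispersion relations from past and future blurring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the deformed wave operators, of second order in space and of any mass, whose signals reach the past with an amplitude of order at most $e^{-\pi|t|/\ell}$. Their mass shells are those of the $\kappa$-Poincar\'e algebra with $\kappa=1/\ell$ in an explicit convex family of bases. The bicrossproduct dispersion relation is extremal in this family, and the standard one is extremal among massless real fields. For massless waves in a general linear theory, which may also be nonlocal in space over a range $\lambda$, we prove that the group velocity obeys $|d\ln v|\le\ell\,d\omega+\lambda\,dk$, with optimal constants. We also obtain the exact blurring rates of the $\kappa$-deformed Green functions, and show that their light cone is not smeared by a fixed length.
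\end{abstract}

\maketitle

The proposal that nature contains a universal length goes back to Heisenberg \cite{Heisenberg}. Field equations which carry such a length through derivatives of infinite order are expected to respect causality only approximately \cite{Pais}. The $\kappa$-Poincar\'e algebra \cite{LRNT} provides a concrete example. Neves, Farina and Cougo-Pinto \cite{NFC} computed the retarded Green function of its wave operator in the standard basis. They found that it does not vanish before the source acts, but decays exponentially on the scale $q=1/(2\kappa)$. They interpreted this as a blurring of past and future, and asked whether other deformations, such as the bicrossproduct basis \cite{MajidRuegg}, behave in the same way. Abla and Neves \cite{AblaNeves} have recently reduced the Green function of that basis to a quadrature and found a similar blurring. Advanced effects and fuzzy light cones also occur in field theory on $\kappa$-Minkowski spacetime \cite{Arzano,Mercati} and in other nonlocal theories \cite{Carone}.

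These works examine particular models. General results are known when causality is exact. In that case the response is analytic in a half plane \cite{Toll}, and microcausality bounds the Taylor coefficients of a dispersion relation in units of its radius of analyticity \cite{Heller}. Sharp bounds for nondissipative branches have just been obtained by Creminelli, Mancini and McBlain \cite{Creminelli} and by Pajer and Salehian \cite{Pajer}. Their hypothesis excludes the Green functions of \cite{NFC,AblaNeves}. Indeed, it allows no deformation at all of a massless branch which starts at the speed of light.

In this letter we determine how much deformation a given amount of blurring allows. We first show that a single signal with an exponentially small tail in the past forces an analyticity property of the dispersion relation. From this we derive a complete classification for operators of second order in space, Eq.~(\ref{class}), and an optimal inequality for general massless waves, Eq.~(\ref{main}). The function theory we need is classical. Functions with positive imaginary part in a strip appear in Kato's work on commutators \cite{Kato} and in the bounds on chaos \cite{chaos}. Their representation through the argument follows Aronszajn and Donoghue \cite{AD}. Optimization over a bounded boundary profile is used for exact microcausality in \cite{Pajer}.

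Let us consider, in natural units, the equation
\begin{equation}\label{green}
B(i\partial_t)\left[\nabla^2+W(i\partial_t)\right]G=\delta^3({\bf x})\,\delta(t),
\end{equation}
where $B>0$ and $W$ are real continuous functions. We assume that $W(\omega)<0$ for $|\omega|<m$ and $W(\omega)>0$ for $|\omega|>m$, where $m\ge0$ is the rest energy. The $\kappa$-deformed operators correspond to $B=e^{2\alpha q\omega}$ and
\begin{equation}\label{family}
W=e^{-2\alpha q\omega}\,\frac{\sinh^2q\omega-\sinh^2qm}{q^2},
\end{equation}
with $\alpha=0$ in the standard basis and $\alpha=1$ in the bicrossproduct basis. The retarded prescription selects outgoing waves. With $r=|{\bf x}|$, it gives
\begin{equation}\label{G}
G(t,r)=-\frac{1}{4\pi r}\int\frac{d\omega}{2\pi}\,
\frac{e^{-i\omega t+irf(\omega)}}{B(\omega)},
\end{equation}
where $f={\rm sgn}(\omega)\sqrt W$ for $|\omega|\ge m$ and $f=i\sqrt{-W}$ for $|\omega|<m$. A source at the origin therefore radiates a field $-u_r(t)/(4\pi r)$, with
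\begin{equation}\label{wave}
u_r(t)=\int\frac{d\omega}{2\pi}\,a(\omega)\,e^{-i\omega t+irf(\omega)} .
\end{equation}
The amplitude $a$ absorbs both the time profile of the source and the factor $B$. We take $a\in L^1\cap L^2$.

We say that $f$ is {\it blurred within} $\ell$ if, for some $a\neq0$ and some constant $C$,
\begin{equation}\label{blur}
|u_r(t)|\le C\,e^{-\pi|t|/\ell}\qquad(t\le0,\ r\ge0).
\end{equation}
The infimum of such $\ell$ is the blurring length $\ell_*$. This is a weak requirement, since only one signal has to satisfy it and the source may be tuned at will. It is also enough to impose it for $r\ge r_0$, because $e^{ir_0f}$ can be absorbed in $a$. The essential point is that the bound holds however far away the receiver is placed.

We shall use the following classical facts \cite{Koosis,Widder}. A bounded analytic function in a strip has nontangential boundary values almost everywhere (Fatou). An analytic function whose nontangential boundary values vanish on a set of positive measure is zero (Luzin--Privalov). A bounded harmonic function is the Poisson integral of its boundary values. We denote by $S_\ell$ the strip $0<{\rm Im}\,\omega<\pi/\ell$. An analytic function with nonnegative imaginary part is called a Pick function.

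Let $f$ now be any finite measurable function with ${\rm Im}\,f\ge0$, and suppose that (\ref{blur}) holds. Since $|u_r|\le\|a\|_1/(2\pi)$ at all times, the functions
\begin{equation}
F_r(\omega)=\int dt\,u_r(t)\,e^{i\omega t}
\end{equation}
are analytic in $S_\ell$, and none vanishes identically. At each point of $S_\ell$ they are bounded uniformly in $r$, and they are continuous in $r$ by dominated convergence. The convolutions $u_r*u_s$ and $u_0*u_{r+s}$ coincide, since both have the Fourier transform $a^2e^{i(r+s)f}$. Multiplying by $e^{i\omega t}$ and integrating, which is absolutely convergent for $\omega\in S_\ell$, we obtain
\begin{equation}
F_rF_s=F_0F_{r+s}.
\end{equation}
Thus the meromorphic functions $g_r=F_r/F_0$ satisfy $g_rg_s=g_{r+s}$. At a point where $F_0\neq0$, the sequence $|g_r|^n=|F_{nr}/F_0|$ is bounded, and so $|g_r|\le1$. In particular $g_r$ has no poles. It has no zeros either, because by $g_r=(g_{r/n})^n$ the order of a zero would be divisible by every $n$.

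Fix $\omega_0$ with $F_0(\omega_0)\neq0$. Continuity in $r$ gives $g_r(\omega_0)=e^{irc}$ for some constant $c$. The analytic logarithms of the $g_r$ which take the value $irc$ at $\omega_0$ are additive in $r$. Hence $g_r=e^{ir\Phi}$ for rational $r\ge0$, with a single analytic function $\Phi$. The bound $|g_1|\le1$ says that $\Phi$ is a Pick function.

It remains to identify $\Phi$ with $f$. The part of $F_r$ coming from $t>0$ belongs to the Hardy space $H^2$ of the upper half plane, and the part coming from $t<0$ is analytic across the real axis. Therefore $F_r$ has the nontangential boundary value $ae^{irf}$ almost everywhere. The Luzin--Privalov theorem, applied to $F_0$, shows that $a\neq0$ almost everywhere. Applied with Fatou's theorem to $1/(\Phi+i)$, it shows that $\Phi$ has finite boundary values. These satisfy $e^{ir\Phi}=e^{irf}$ for all rational $r\ge0$, whence $\Phi=f$ almost everywhere.

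Conversely, if $f$ is the boundary value of a Pick function $\Phi$ in $S_\ell$, then $|e^{ir\Phi}|\le1$. For a Gaussian $a$ we may move the contour in (\ref{wave}) to ${\rm Im}\,\omega=\eta<\pi/\ell$. This gives $|u_r(t)|\le Ce^{\eta t}$ with $C$ independent of $r$ and $\eta$, and we let $\eta\to\pi/\ell$. We have proved the following criterion: {\it $f$ is blurred within $\ell$ if and only if it is the boundary value of a Pick function in $S_\ell$.} The extension is unique, and from now on we denote it by $f$ as well.

The criterion also shows that one good signal controls all others. Let $u_0$ be any signal which vanishes for $t<0$, so that $a\in H^2$. On every horizontal line in $S_\ell$ the $L^2$ norm of $ae^{irf}$ is at most $\|a\|_2$. By the Paley--Wiener theorem \cite{PW} its restriction to ${\rm Im}\,\omega=\eta$ is the Fourier transform of $e^{-\eta t}u_r$. Plancherel's identity and the limit $\eta\to\pi/\ell$ then give
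\begin{equation}
\int_{-\infty}^{-T}dt\,|u_r|^2\le e^{-2\pi T/\ell}\int dt\,|u_0|^2
\end{equation}
for all $T\ge0$ and $r\ge0$.

We now return to (\ref{green}) and find all $W$ which satisfy the criterion. A bounded harmonic function $H$ in $S_\ell$, with boundary values $0$ on the real axis and $b(s)$ at $s+i\pi/\ell$, is given by
\begin{equation}\label{poisson}
H(x+iy)=\frac{\ell}{2\pi}\int
\frac{\sin(\ell y)\,b(s)\,ds}{\cosh\ell(x-s)+\cos\ell y}.
\end{equation}
If $H={\rm Im}\,\psi$, reflection continues $\psi$ analytically across the real axis. There it is real, and
\begin{equation}\label{deriv}
\psi'(x)=\partial_yH\big|_{y=0}
=\frac{\ell^2}{4\pi}\int\frac{b(s)\,ds}{\cosh^2[\ell(x-s)/2]}.
\end{equation}
We shall compare $f$ with the function
\begin{equation}
f_\ell(\omega)=\frac2\ell\sqrt{\sinh\frac{\ell(\omega-m)}2}\,
\sqrt{\sinh\frac{\ell(\omega+m)}2},
\end{equation}
defined with principal square roots. For $0<y<\pi$ the number $\sinh(x+iy)$ lies in the upper half plane, and
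\begin{equation}\label{arg}
\cot\arg\sinh(x+iy)=\tanh x\,\cot y .
\end{equation}
Hence $0<\arg f_\ell<\pi$ in $S_\ell$, and $\arg f_\ell=\pi/2$ on its upper edge. On the real axis $\arg f_\ell$ equals $0$, $\pi/2$ and $\pi$ for $\omega>m$, $|\omega|<m$ and $\omega<-m$, respectively. These are also the values of $\arg f$.

Suppose that $f$ is a Pick function in $S_\ell$. It is not constant, so $0<\arg f<\pi$, and $\psi=\ln f_\ell-\ln f$ is analytic with bounded imaginary part. This imaginary part vanishes on the real axis. On the upper edge it equals $\pi/2-\arg f$, which we write as $\pi\xi/2$ with $|\xi|\le1$. Thus (\ref{deriv}) applies with $b=\pi\xi/2$.

Conversely, take any real measurable $\xi$ with $|\xi|\le1$. Define $H$ by (\ref{poisson}) with $b=\pi\xi/2$, and let ${\rm Im}\,\psi=H$. The bounded harmonic function $\arg f_\ell-H$ has boundary values in $[0,\pi]$ on both edges. It therefore takes values in $[0,\pi]$, and $f=f_\ell e^{-\psi}$ is a Pick function.

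Squaring $f$, we arrive at our first main result. {\it The operator (\ref{green}) is blurred within $\ell$ if and only if its mass shell ${\bf k}^2=W(\omega)$ has the form}
\begin{equation}\label{class}
\begin{gathered}
\frac4{\ell^2}\sinh^2\frac{\ell\omega}2-e^{2\psi(\omega)}{\bf k}^2
=\frac4{\ell^2}\sinh^2\frac{\ell m}2,\\
\psi'(\omega)=\frac{\ell^2}8\int
\frac{\xi(s)\,ds}{\cosh^2[\ell(\omega-s)/2]},
\quad -1\le\xi\le1 .
\end{gathered}
\end{equation}
{\it The profile $\xi$ is uniquely determined almost everywhere.} The first line is the Casimir relation of the $\kappa$-Poincar\'e algebra with $\kappa=1/\ell$, after the change of generators ${\bf P}\mapsto e^{\psi(P_0)}{\bf P}$. By itself it would say little, since $\psi$ could be adjusted to fit a general $W$. The content of the result is the second line, which states exactly which bases occur. Note that analyticity of $W$ was not assumed.

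The kernel in (\ref{class}) is positive and has total weight $\ell/2$, so $|\psi'|\le\ell/2$. For $|\omega|>m$ this reads
\begin{equation}\label{massive}
\left|\frac{f'}{f}-\frac{\ell\sinh\ell\omega}{2(\cosh\ell\omega-\cosh\ell m)}\right|
\le\frac\ell2 ,
\end{equation}
where $f'/f=1/(vk)$ in terms of the group velocity $v$ and the momentum $k$. Equality at a single energy forces $\xi\equiv1$ or $\xi\equiv-1$. These profiles give the bicrossproduct shell with $\kappa=1/\ell$ and its image under $\omega\mapsto-\omega$.

We can now find the blurring length of every operator (\ref{family}). Here $f=e^{-\alpha q\omega}f_{2q}$, and $f'/f\to(\pm1-\alpha)q$ as $\omega\to\pm\infty$. In these limits (\ref{massive}) requires $0\le(1\pm\alpha)q\le\ell$. These conditions are also sufficient. By (\ref{arg}), on the line $q\,{\rm Im}\,\omega=y$ the argument of $f_{2q}$ lies between $y$ and $\pi-y$. That of $f$ then lies between $(1-\alpha)y$ and $\pi-(1+\alpha)y$, and both numbers are in $[0,\pi]$ when $y<\pi q/\ell$. Consequently, for every mass,
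\begin{equation}\label{rate}
\ell_*=(1+|\alpha|)\,q\qquad(|\alpha|\le1).
\end{equation}
For $|\alpha|>1$ no signal has an exponentially small tail in the sense of (\ref{blur}).

For massless fields with unit speed at low energy we have $\psi(0)=0$, and so $|\psi|\le\ell|\omega|/2$. This gives
\begin{equation}\label{complex}
\frac{1-e^{-\ell\omega}}{\ell}\le f(\omega)\le\frac{e^{\ell\omega}-1}{\ell}
\qquad(\omega>0).
\end{equation}
If the field equation is real, then $W$ and $\psi$ are even, and $\xi$ is odd by uniqueness. We combine the points $s$ and $-s$ in (\ref{class}). For $\omega>0$ the resulting kernel on $s>0$ is positive, with total weight $(\ell/2)\tanh(\ell\omega/2)$. It follows that $|\psi|\le\ln\cosh(\ell\omega/2)$, that is,
\begin{equation}\label{real}
\frac2\ell\tanh\frac{\ell\omega}2\le f(\omega)\le\frac{\sinh\ell\omega}{\ell}
\qquad(\omega>0).
\end{equation}
The two bounds are attained by $\xi=\pm{\rm sgn}$, and equality at one energy forces one of these profiles. The upper bound is the dispersion relation of \cite{NFC} with $q=\ell$. Thus that operator can be characterized without reference to quantum groups: among all real massless operators (\ref{green}) blurred within $q$, it has the largest momentum at every energy.

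So far the operator was local in space. One might hope to evade the bounds by giving up this property. For instance, $\partial_t^2+\Omega(-i\nabla)^2$ has a strictly retarded Green function for any real $\Omega$. We now show that, for massless waves, this only moves the length from time to space.

Consider a general isotropic linear theory, invariant under translations, with a massless branch. By this we mean a continuous curve through the origin of the real $(\omega,k)$ plane, unbounded in both directions, along which $\omega$ and $k$ both increase strictly. For any $\ell,\lambda>0$ the variable $z=\ell\omega+\lambda k$ is a coordinate on this curve and runs over the real line. Suppose that the field of some source, multiplied by $r$, is the sum of a near field $n$ and of a radiated wave
\begin{equation}
u(t,r)=\int\frac{dz}{2\pi}\,a(z)\,e^{-i\omega(z)t+ik(z)r},
\end{equation}
with $0\neq a\in L^1\cap L^2$. We say that the theory is nonlocal within $\lambda$ if $|n|\le Ce^{-\pi r/\lambda}$. If the complete field $u+n$ obeys the bound (\ref{blur}), then
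\begin{equation}\label{quadrant}
|u(t,r)|\le C\left(e^{-\pi|t|/\ell}+e^{-\pi r/\lambda}\right)
\quad(t\le0\le r).
\end{equation}
This is the only hypothesis we use. It makes no reference to the operator away from its mass shell.

Evaluating (\ref{quadrant}) at $t=-\ell\sigma-\rho$ and $r=\lambda\sigma$, with $\sigma,\rho\ge0$, we find
\begin{equation}
\left|\int\frac{dz}{2\pi}\,a(z)\,e^{i\sigma z+i\rho\,\omega(z)}\right|
\le2Ce^{-\pi\sigma}.
\end{equation}
This is (\ref{blur}) with $z$ as the frequency, $-\sigma$ as the time, $\rho$ as the distance and unit length. By our criterion, $\omega(z)$ is a Pick function in $0<{\rm Im}\,z<\pi$. The choice $t=-\ell\sigma$, $r=\lambda\sigma+\rho$ shows the same for $k(z)$. By uniqueness, $\ell\omega+\lambda k=z$ throughout the strip, and so $0\le\ell\,{\rm Im}\,\omega\le\pi$. Equation (\ref{deriv}) now gives
\begin{equation}\label{p}
\ell\,\frac{d\omega}{dz}=1-\lambda\,\frac{dk}{dz}=p(z)
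\equiv\frac14\int\frac{\theta(s)\,ds}{\cosh^2[(z-s)/2]},
\end{equation}
with $0\le\theta\le1$. Neither $\omega$ nor $k$ is constant, so $\theta$ is not almost everywhere $0$ or almost everywhere $1$, and $0<p<1$.

Conversely, every such $\theta$ defines through (\ref{p}) a branch with ${\rm Im}\,\omega\ge0$ and ${\rm Im}\,k\ge0$ in the strip. For $t\le0\le r$ we then have
\begin{equation}
|e^{-i\omega t+ikr}|\le\exp\left[-{\rm Im}\,z\,\min(|t|/\ell,\,r/\lambda)\right].
\end{equation}
Moving the contour, we see that a Gaussian $a(z)$ satisfies (\ref{quadrant}). Hence (\ref{p}) describes all the admissible branches.

At a fixed $z$, differentiate (\ref{p}) and substitute $w=\tanh[(s-z)/2]$. The result is
\begin{equation}\label{moments}
(p,\,p',\,p'')=\frac12\int_{-1}^1dw\;\theta\,
\Big(1,\;w,\;\frac{3w^2-1}2\Big).
\end{equation}
Let $\theta_*$ be the indicator function of $w>w_0=1-2p$. It gives the same value of $p$ as $\theta$, and $(\theta_*-\theta)(w-w_0)\ge0$ pointwise. Integrating, we obtain $p'\le p(1-p)$, with equality only for $\theta=\theta_*$. Reflection of $w$ gives $p'\ge-p(1-p)$. The group velocity is $v=d\omega/dk=\lambda p/[\ell(1-p)]$, so that $d\ln v/dz=p'/[p(1-p)]$.

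We have reached our second main result. {\it If a massless branch carries one nonzero wave obeying (\ref{quadrant}), then it is analytic, and at every point}
\begin{equation}\label{main}
|d\ln v|\le\ell\,d\omega+\lambda\,dk .
\end{equation}
{\it With $v=1$ at the origin, equality holds at one point if and only if it holds everywhere and the branch is one of}
\begin{equation}\label{extremal}
\frac{1-e^{\mp\ell\omega}}{\ell}=\frac{e^{\pm\lambda k}-1}{\lambda}.
\end{equation}
Indeed, equality makes $\theta$ a step function. Then $p/(1-p)$ is proportional to $e^{\pm z}$, so $v=e^{\pm(\ell\omega+\lambda k)}$, which integrates to (\ref{extremal}). For the massless operators (\ref{green}) the near field is absent, and we may let $\lambda\to0$. This gives $|d\ln v/d\omega|\le\ell$ at all energies, and (\ref{extremal}) reduces to the two bicrossproduct relations in (\ref{complex}).

Time of flight experiments probe the expansion $v=1+c_1\omega+c_2\omega^2+\cdots$, and (\ref{main}) gives $|c_1|\le\ell+\lambda$. For a real field the branch is odd, so $c_1=0$. To bound $c_2$ we repeat the comparison in (\ref{moments}) with the indicators of $|w|<p$ and $|w|>1-p$. This yields
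\begin{equation}
-\frac{1+p}2\le\frac{p''}{p(1-p)}\le\frac{2-p}2 .
\end{equation}
At the origin $p=\ell/(\ell+\lambda)$, $p'=0$ and $dz/d\omega=\ell+\lambda$. Therefore
\begin{equation}
-(\ell+\lambda)(2\ell+\lambda)\le4c_2\le(\ell+\lambda)(\ell+2\lambda).
\end{equation}
Both indicators are even and define odd branches, so both bounds are attained. A measured energy dependence of the speed would thus set a definite lower limit on $\ell+\lambda$.

Let us compare these results with the two massless Green functions studied in \cite{NFC,AblaNeves}. Since $e^{irf}$ is bounded in the strip, the contour in (\ref{G}) may be shifted in the sense of distributions. (In the bicrossproduct basis $1/B=f'$, and the factor $e^{irf}/B$ is a derivative of this bounded function.) In the standard basis we use the line $\omega=(x+i\pi/2)/q$, on which $irf=-(r/q)\cosh x$. The integral becomes a Macdonald function \cite{DLMF}:
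\begin{equation}\label{K}
G(t,r)=-\frac{e^{\pi t/(2q)}}{4\pi^2qr}\,K_{it/q}(r/q).
\end{equation}
As $K_{i\nu}$ is even in $\nu$, past and future are related exactly by $G(-t,r)=e^{-\pi t/q}G(t,r)$. At fixed argument and large $\nu$, $K_{i\nu}$ oscillates with amplitude $(2\pi/\nu)^{1/2}e^{-\pi\nu/2}$. The tail thus has amplitude proportional to $|t|^{-1/2}e^{-\pi|t|/q}$, in agreement with (\ref{rate}). The rate $2\pi/q$ stated in the arXiv version of \cite{NFC} is twice too large. The poles were placed there at intervals $2\pi i/q$, whereas $\sinh^2q\omega$ has period $\pi i/q$.

In the bicrossproduct basis $f=\kappa(1-e^{-\omega/\kappa})$. On the line ${\rm Im}\,\omega=\pi\kappa/2$ we put $e^{-\omega/\kappa}=-iy$, and (\ref{G}) becomes Euler's integral:
\begin{equation}
G(t,r)=\frac{i\,e^{i\kappa r}e^{\pi\kappa t/2}}{8\pi^2r^2}\,
(\kappa r)^{-i\kappa t}\,\Gamma(1+i\kappa t).
\end{equation}
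Its squared modulus is proportional to $t/(1-e^{-2\pi\kappa t})$. The tail is therefore of order $|t|^{1/2}e^{-\pi|t|/(2q)}$, again as in (\ref{rate}). This is half the decay rate of the time factor extracted in \cite{AblaNeves}. In all cases the advanced function is the complex conjugate of $G(-t,r)$, so the same statements hold for it with past and future exchanged.

We turn finally to the light cone, whose width was reported in \cite{NFC} to be constant on the basis of a plot. Put $D=(q^2r/2)^{1/3}$ and $\epsilon=q/D$, and set $t=r-sD$ and $\omega=x/D$ in (\ref{G}) for the standard basis. The exponent becomes $isx+2i(\sinh\epsilon x-\epsilon x)/\epsilon^3$, which tends to $isx+ix^3/3$ as $\epsilon\to0$. On the line ${\rm Im}\,x=1$ its real part is at most $-s+1/3-({\rm Re}\,x)^2\epsilon^{-1}\sin\epsilon$. Dominated convergence gives
\begin{equation}
\lim_{r/q\to\infty}\left[-4\pi rD\,G(r-sD,r)\right]={\rm Ai}(s).
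\end{equation}
The front is an Airy function whose width $D$ grows slowly but without bound.

No other massless deformation (\ref{green}) can achieve a fixed width. Suppose that $f'(0)=1$ and that a nonzero wave obeys $|u_r(t)|\le Ce^{-\pi(r-t)/\ell}$ for $t\le r$. Applying our criterion to $u_r(t+r)$, we find that $f-\omega$ is a Pick function in $S_\ell$. Then so is $f$, which by (\ref{class}) is analytic across the real axis. If $f-\omega$ were not zero, it would begin with a power $\omega^j$, $j\ge2$. Its imaginary part would then take both signs in the upper half plane near the origin, which is impossible. Hence $f=\omega$. The rigidity known for exact causality \cite{Heller,Creminelli} thus persists when an exponential tail outside the cone is allowed.

In summary, the blurring found in \cite{NFC} is shared by exactly the operators (\ref{class}), and the two familiar $\kappa$-deformations are the extreme cases (\ref{massive}) and (\ref{real}). For massless waves, inequality (\ref{main}) gives the least blurring in time and space that an energy dependent speed requires. Our results concern linear propagation without dissipation, and the classification assumes a single mass gap or none. The extension of (\ref{main}) to massive branches of spatially nonlocal operators remains open, since $z$ is then no longer a real coordinate covering both the propagating and the evanescent modes.

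\end{document}
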